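\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\traceclass}{\mathcal{L}_1}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\essnr}{W_{\mathrm{ess}}}
\newcommand{\ocnr}[1][C]{W_{\orbit(#1)}}
\newcommand{\submaj}{\mathrel{\prec\!\!\prec}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\weakstar}{weak$^{*}$}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\spans}{span}
\DeclareMathOperator{\conv}{conv}

\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
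\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The closure of the orbit-closed \\ $C$-numerical range and positive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For $C$ positive and trace-class, Loreaux and Patnaik described the closure of the orbit-closed $C$-numerical range of a bounded operator by means of submajorization and the essential numerical range.
  We give a short, self-contained proof of their theorem, which rests on a single extreme point argument in the dual of $B(\Hil)$ and assumes no earlier results on $C$-numerical ranges.
\end{abstract}

\noindent\textbf{Keywords:} $C$-numerical range, essential numerical range, trace-class, submajorization, singular state, extreme point

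\noindent\textbf{AMS classification:} Primary 47A12; Secondary 47B10, 46A55.

\section{Introduction}

Throughout, $\Hil$ is a separable infinite-dimensional complex Hilbert space and $B(\Hil)$ is the algebra of bounded operators on it.
The \emph{numerical range} $W(A)$ of $A \in B(\Hil)$ consists of the numbers $\ip{Ax}{x}$ with $\norm{x} = 1$.
A number $\mu$ belongs to the \emph{essential numerical range} $\essnr(A)$ if $\ip{Af_k}{f_k} \to \mu$ for some orthonormal sequence $(f_k)$.
Lancaster \cite{Lan} related these two sets by the formula
\begin{equation}
  \label{eq:lancaster}
  \overline{W(A)} = \conv \big( W(A) \cup \essnr(A) \big).
\end{equation}
Chan, Li and Poon found its analogue for the $k$-numerical range \cite{CLP1}, and then treated tuples of operators by taking weak limits of orthonormal sets \cite{CLP2}.

In \cite{LP1}, Loreaux and Patnaik associated to a trace-class operator $C$ the \emph{orbit-closed $C$-numerical range}
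\begin{equation*}
  \ocnr(A) := \{ \trace(XA) \mid X \in \orbit(C) \},
\end{equation*}
where $\orbit(C)$ is the trace-norm closure of the unitary orbit of $C$.
When $C$ is a rank-$k$ projection, this is the $k$-numerical range.
The main theorem of their subsequent paper \cite[Theorem~3.4]{LP2} extends \eqref{eq:lancaster} to every $C$ in the cone $\traceclass^+$ of positive trace-class operators:
\begin{align*}
  \overline{\ocnr(A)}
  &= \{ \trace(XA) + \trace(C-X)\mu \mid X \in \traceclass^+,\ \lambda(X) \submaj \lambda(C),\ \mu \in \essnr(A) \} \\
  &= \conv \bigcup_{0 \le m \le \rank(C)} \big( \ocnr[C_m](A) + \trace(C-C_m) \essnr(A) \big).
\end{align*}
Here $\submaj$ denotes submajorization (see Definition~\ref{def:submajorization}) and $C_m$ is the truncation of $C$ to its $m$ largest eigenvalues.

The proof in \cite{LP2} works with \weakstar{} convergent sequences in the trace class.
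It uses the Hiai--Nakamura description of closed convex hulls of unitary orbits \cite{HN}, the Arazy--Simon convergence theorem \cite{Ara,Sim}, and a technical estimate \cite[Lemma~3.2]{LP2} for the part of the trace which is lost in the limit.
Moreover, each of its three inclusions depends on the main theorem of \cite{LP1}, which characterizes $\ocnr(A)$ by majorization and implies that it is convex.

This paper proves both equalities (Theorem~\ref{thm:main}) without any of those results.
We observe that the middle set above is the image, under evaluation at $A$, of a compact convex set of positive functionals on $B(\Hil)$.
It is therefore closed and convex, and so contains the other two sets.
For the reverse inclusions, we represent a given point by an extreme point of its fibre.
A $2 \times 2$ perturbation shows that the corresponding operator $X$ has eigenvalue sequence $\lambda(C)$ or $(\lambda_1(C),\ldots,\lambda_{m-1}(C),\theta\lambda_m(C),0,\ldots)$ (Proposition~\ref{prop:normal-form}), and both inclusions can be read off from this.

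Two earlier ideas enter the argument.
The use of Dixmier's decomposition of functionals \cite{Dix} comes from Williams's proof \cite{Wil} of \eqref{eq:lancaster}.
Choosing an extreme point of a fibre and counting dimensions of trace-zero perturbations is the method of Dykema and Skoufranis \cite[Section~2]{DS} for II$_1$ factors; it builds on a perturbation lemma from \cite{DFHS}, and it also inspired the proof of \cite[Theorem~4.1]{LP1}.
Our contribution is to apply this method to submajorization in the dual of $B(\Hil)$.
There the fibres are automatically compact, and one application gives the whole theorem.

\section{Notation and Background}

We write $\K$ and $\traceclass$ for the compact and the trace-class operators, and $P_e$ for the projection onto the span of a unit vector $e$.
Besides the spectral theorem and the duality $\K^* \cong \traceclass$, we take for granted the Banach--Alaoglu and Krein--Milman theorems, the Toeplitz--Hausdorff theorem that numerical ranges are convex, and Ky Fan's principle \eqref{eq:ky-fan} below.

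Every $X \in \traceclass^+$ can be written as
\begin{equation}
  \label{eq:spectral}
  X = \sum_{n=1}^{\infty} \lambda_n(X) P_{e_n},
\end{equation}
where $(e_n)$ is orthonormal (not necessarily a basis) and the \emph{eigenvalue sequence} $\lambda(X)$ is nonnegative and nonincreasing.
For $C \in \traceclass^+$ and $0 \le m \le \infty$, we let $C_m$ be the sum of the first $m$ terms of such an expansion of $C$.
Thus $C_0 = 0$ and $C_{\rank(C)} = C$.
The range $0 \le m \le \rank(C)$ includes $m = \infty$ when $C$ has infinite rank.

\begin{definition}
  \label{def:submajorization}
  For $X \in \traceclass^+$, put $\Lambda_n(X) := \lambda_1(X) + \cdots + \lambda_n(X)$.
  Given $C \in \traceclass^+$, we say that $\lambda(X)$ is \emph{submajorized} by $\lambda(C)$, and write $\lambda(X) \submaj \lambda(C)$, if $\Lambda_n(X) \le \Lambda_n(C)$ for all $n$.
  In that case $\trace(C-X) \ge 0$.
\end{definition}

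Ky Fan's maximum principle \cite{Fan} states that, for $X \in \traceclass^+$,
\begin{equation}
  \label{eq:ky-fan}
  \Lambda_n(X) = \max \{ \trace(XP) \mid P \text{ is a projection of rank } n \}.
\end{equation}
In particular, each $\Lambda_n$ is norm continuous on $\traceclass^+$.
This gives one inclusion in the familiar identity
\begin{equation}
  \label{eq:orbit}
  \orbit(C) = \{ X \in \traceclass^+ \mid \lambda(X) = \lambda(C) \}.
\end{equation}
For the other, if $\lambda(X) = \lambda(C)$, then a unitary $U$ carrying the first $N$ eigenvectors of $C$ to those of $X$ satisfies $\norm{UCU^* - X}_1 \le 2\sum_{n > N} \lambda_n(C)$.

From now on, the \weakstar{} topology is that of $B(\Hil)^*$, namely pointwise convergence on all of $B(\Hil)$.
A positive functional $\phi$ on $B(\Hil)$ has norm $\phi(I)$.
It is a \emph{state} if $\phi(I) = 1$, and it is \emph{singular} if it vanishes on $\K$.
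If $Q$ is a projection with finite-dimensional kernel, then $B - QBQ$ has finite rank for every $B \in B(\Hil)$, so any linear functional $\psi$ vanishing on $\K$ satisfies
\begin{equation}
  \label{eq:corner}
  \psi(B) = \psi(QBQ).
\end{equation}
The next two lemmas are classical.
We include their proofs to keep the paper self-contained.

\begin{lemma}[{see \cite{SW,FSW}}]
  \label{lem:essential}
  For $A \in B(\Hil)$ and $\mu \in \mathbb{C}$, the following are equivalent:
  \begin{enumerate}
  \item $\mu \in \essnr(A)$;
  \item $\mu = \omega(A)$ for some singular state $\omega$;
  \item for every finite-dimensional subspace $F$, there is an orthonormal sequence $(f_k)$ in $F^{\perp}$ with $\ip{Af_k}{f_k} \to \mu$.
  \end{enumerate}
  In particular, singular states exist.
\end{lemma}

\begin{proof}
  Clearly (iii) implies (i).
  Suppose that $(f_k)$ is orthonormal and $\ip{Af_k}{f_k} \to \mu$, and let $\omega$ be a \weakstar{} cluster point of the states $B \mapsto \ip{Bf_k}{f_k}$.
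  Then $\omega(A) = \mu$, and $\omega$ is singular because $Kf_k \to 0$ for $K \in \K$.
  So (i) implies (ii).

  Assume (ii), and let $Q$ be the projection onto $F^{\perp}$.
  The set $V := \{ \ip{Af}{f} \mid f \in F^{\perp},\ \norm{f} = 1 \}$ is convex by the Toeplitz--Hausdorff theorem.
  If $V$ lies in a half-plane $\{ v \mid \Re(\alpha v) \le r \}$, then $Q(rI - \Re(\alpha A))Q \ge 0$, and applying $\omega$ gives $\Re(\alpha\mu) \le r$ by \eqref{eq:corner}.
  Hence $\mu \in \overline{V}$.
  As this holds for every $F$, we may successively choose unit vectors $f_k$ orthogonal to $F$ and to $f_1,\ldots,f_{k-1}$ with $\abs{\ip{Af_k}{f_k} - \mu} < 1/k$.
\end{proof}

\begin{lemma}[{Dixmier \cite{Dix}}]
  \label{lem:dixmier}
  Every positive functional $\phi$ on $B(\Hil)$ has the form $\phi = \trace(X\,\cdot\,) + t\omega$, where $X \in \traceclass^+$, $t \ge 0$ and $\omega$ is a singular state.
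\end{lemma}

\begin{proof}
  Since $\K^* \cong \traceclass$, there is $X \in \traceclass$ such that $\psi := \phi - \trace(X\,\cdot\,)$ vanishes on $\K$.
  We have $X \ge 0$ because $\ip{Xe}{e} = \phi(P_e) \ge 0$ for all unit vectors $e$.
  Expand $X$ as in \eqref{eq:spectral} and put $Q_n := I - P_{e_1} - \cdots - P_{e_n}$.
  For $B \ge 0$, \eqref{eq:corner} and the positivity of $\phi$ give
  \begin{equation*}
    \psi(B) = \psi(Q_n B Q_n) \ge -\trace(X Q_n B Q_n) \ge -\norm{B} \sum_{j > n} \lambda_j(X).
  \end{equation*}
  Letting $n \to \infty$ shows that $\psi$ is positive, so it is a nonnegative multiple of a singular state.
\end{proof}

\section{Extreme functionals and the closure}

In this section we fix $C \in \traceclass^+$ and $A \in B(\Hil)$, and abbreviate $c_n := \lambda_n(C)$.
Let $\Phi$ be the set of positive functionals $\phi$ on $B(\Hil)$ such that
\begin{equation}
  \label{eq:Phi}
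  \phi(I) = \trace(C), \qquad \phi(P) \le \Lambda_n(C) \ \text{ for all $n \in \mathbb{N}$ and all rank-$n$ projections } P.
\end{equation}
These conditions are convex and \weakstar{} closed, and they force $\norm{\phi} = \trace(C)$.
So $\Phi$ is convex and, by the Banach--Alaoglu theorem, \weakstar{} compact.
Our first step is to identify its elements.

\begin{lemma}
  \label{lem:Phi}
  The set $\Phi$ consists precisely of the functionals
  \begin{equation}
    \label{eq:phi-form}
    \phi = \trace(X\,\cdot\,) + \trace(C-X)\,\omega,
  \end{equation}
  where $X \in \traceclass^+$, $\lambda(X) \submaj \lambda(C)$ and $\omega$ is a singular state.
\end{lemma}

\begin{proof}
  Consider a positive functional $\phi = \trace(X\,\cdot\,) + t\omega$, as in Lemma~\ref{lem:dixmier}.
  The first condition in \eqref{eq:Phi} says that $t = \trace(C-X)$.
  Since $\omega$ vanishes on finite-rank projections, the second says, by \eqref{eq:ky-fan}, that $\lambda(X) \submaj \lambda(C)$.
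  Finally, every functional of the stated form is positive, because $\trace(C-X) \ge 0$.
\end{proof}

The heart of the proof is that very few eigenvalue sequences are needed to obtain all the values $\phi(A)$.

\begin{proposition}
  \label{prop:normal-form}
  Every $z \in \{ \phi(A) \mid \phi \in \Phi \}$ can be written as $z = \trace(XA) + \trace(C-X)\mu$, where $\mu \in \essnr(A)$, $X \in \traceclass^+$, and either
  \begin{enumerate}
  \item $\lambda(X) = \lambda(C)$; or
  \item $\lambda(X) = (c_1,\ldots,c_{m-1},\theta c_m,0,0,\ldots)$ for some integer $1 \le m \le \rank(C)$ and some $0 \le \theta < 1$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The fibre $\{ \phi \in \Phi \mid \phi(A) = z \}$ is nonempty, convex and \weakstar{} compact, so it has an extreme point $\phi$ by the Krein--Milman theorem.
  Write $\phi$ as in \eqref{eq:phi-form}.
  Then $z = \trace(XA) + \trace(C-X)\mu$, where $\mu := \omega(A) \in \essnr(A)$ by Lemma~\ref{lem:essential}.
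  Expand $X = \sum_n x_n P_{e_n}$ with $x_n := \lambda_n(X)$.

  Assume that (i) fails, and let $m$ be the first index with $x_m \ne c_m$.
  Submajorization gives $x_m < c_m$, and in particular $m \le \rank(C)$.
  To obtain (ii) we must show that $x_{m+1} = 0$.
  Suppose instead that $x_{m+1} > 0$, and let $N$ be the last index with $x_N = x_{m+1}$, so that
  \begin{equation}
    \label{eq:block}
    c_m > x_m \ge x_{m+1} = \cdots = x_N > x_{N+1} \ge 0.
  \end{equation}
  Then
  \begin{equation}
    \label{eq:slack}
    \Lambda_n(X) < \Lambda_n(C) \qquad \text{for } m \le n < N.
  \end{equation}
  Indeed, this holds for $n = m$.
  Equality for some $m < n < N$ would require $x_j > c_j$ for some $m < j \le n$.
  But then $x_{n+1} = x_j > c_j \ge c_{n+1}$, whence $\Lambda_{n+1}(X) > \Lambda_{n+1}(C)$, which is impossible.

  The selfadjoint trace-zero operators with range in $\spans\{e_m,e_{m+1}\}$ form a real vector space of dimension three, while $\mathbb{C}$ has real dimension two.
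  So there is such an operator $D \ne 0$ with $\trace(DA) = 0$, and we may scale it to be as small as we like.
  Passing from $X$ to $X \pm D$ replaces $x_m, x_{m+1}$ by two eigenvalues with the same sum and leaves the other eigenvalues alone.
  For small $D$, by \eqref{eq:block}, the two new eigenvalues still lie in the interval $(x_{N+1},c_m)$, and so $X \pm D \ge 0$.
  Since $x_n = c_n \ge c_m$ for $n < m$, the sequence $\lambda(X \pm D)$ can differ from $\lambda(X)$ only in positions $m,\ldots,N$, and the sum over these positions is unchanged.
  Thus $\Lambda_n(X \pm D) = \Lambda_n(X)$ unless $m \le n < N$.
  For these finitely many $n$, the strict inequalities \eqref{eq:slack} persist when $D$ is small.
  Therefore $\lambda(X \pm D) \submaj \lambda(C)$.

  Because $\trace(D) = 0$, Lemma~\ref{lem:Phi} shows that the two distinct functionals $\phi \pm \trace(D\,\cdot\,)$ belong to $\Phi$.
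  Both take the value $z$ at $A$, and their average is $\phi$.
  This contradicts the extremality of $\phi$.
\end{proof}

Both descriptions of the closure now follow together.

\begin{theorem}[{\cite[Theorem~3.4]{LP2}}]
  \label{thm:main}
  For every $C \in \traceclass^+$ and every $A \in B(\Hil)$,
  \begin{align*}
    \overline{\ocnr(A)}
    &= \{ \trace(XA) + \trace(C-X)\mu \mid X \in \traceclass^+,\ \lambda(X) \submaj \lambda(C),\ \mu \in \essnr(A) \} \\
    &= \conv \bigcup_{0 \le m \le \rank(C)} \big( \ocnr[C_m](A) + \trace(C-C_m) \essnr(A) \big).
  \end{align*}
\end{theorem}

\begin{proof}
  Call the second set $S$ and the third $T$, and let $T_m := \ocnr[C_m](A) + \trace(C-C_m)\essnr(A)$.
  By Lemmas~\ref{lem:essential} and~\ref{lem:Phi}, $S = \{ \phi(A) \mid \phi \in \Phi \}$, so $S$ is compact and convex.
  By \eqref{eq:orbit}, any $X \in \orbit(C_m)$ is positive with $\lambda(X) = \lambda(C_m) \submaj \lambda(C)$ and $\trace(X) = \trace(C_m)$.
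  So $S$ contains every $T_m$, including $T_{\rank(C)} = \ocnr(A)$.
  Hence $S$ contains both $T$ and $\overline{\ocnr(A)}$.

  Conversely, let $z \in S$, and take $X$ and $\mu$ from Proposition~\ref{prop:normal-form}.
  In case (i), $z = \trace(XA) \in \ocnr(A) = T_{\rank(C)}$, and we are done.
  In case (ii), expanding $X$ as in \eqref{eq:spectral} gives
  \begin{equation}
    \label{eq:z}
    z = \sum_{n < m} c_n \ip{Ae_n}{e_n} + c_m \big( \theta \ip{Ae_m}{e_m} + (1-\theta)\mu \big) + \sum_{n > m} c_n \mu.
  \end{equation}
  The right-hand side is an affine function of $\theta$ whose value at $0$ lies in $T_{m-1}$ and whose value at $1$ lies in $T_m$.
  Hence $z \in T$.

  Finally, use Lemma~\ref{lem:essential} to choose an orthonormal sequence $(f_k)$, orthogonal to $e_1,\ldots,e_m$, with $\ip{Af_k}{f_k} \to \mu$.
  Set
  \begin{equation*}
    u_k := \sqrt{\theta}\, e_m + \sqrt{1-\theta}\, f_k,
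    \qquad
    X_k := \sum_{n < m} c_n P_{e_n} + c_m P_{u_k} + \sum_{n > m} c_n P_{f_{k+n}}.
  \end{equation*}
  The vectors appearing in $X_k$ are orthonormal, so $X_k \in \orbit(C)$ by \eqref{eq:orbit}.
  Since $f_k \to 0$ weakly, $\ip{Au_k}{u_k} \to \theta\ip{Ae_m}{e_m} + (1-\theta)\mu$.
  Since $(c_n)$ is summable, $\sum_{n > m} c_n \ip{Af_{k+n}}{f_{k+n}} \to \sum_{n > m} c_n \mu$.
  Comparing with \eqref{eq:z}, we see that $\trace(X_k A) \to z$, and so $z \in \overline{\ocnr(A)}$.
\end{proof}

\begin{remark}
  The convexity of $\overline{\ocnr(A)}$, which is due to Dirr and vom Ende \cite{DvE}, is obtained here for positive $C$ as a consequence of the proof.
  The finer result of \cite{LP1} that $\ocnr(A)$ itself is convex is neither used nor reproved.
\end{remark}

We end with a comment on the convex hull in Theorem~\ref{thm:main}.
By \eqref{eq:z}, each point of $\overline{\ocnr(A)}$ outside $\ocnr(A)$ lies on a segment joining two \emph{consecutive} sets $T_{m-1}$ and $T_m$.
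The following example shows that these segments are needed.

\begin{example}
  Let $C$ be a rank-one projection and $A = \diag(1, i, \frac{i}{2}, \frac{i}{3}, \ldots)$.
  Since $A$ is compact, $T_0 = \essnr(A) = \{0\}$.
  The only real number in $T_1 = W(A)$ is $1$, because $\ip{Ax}{x}$ is real only when $x$ is a multiple of the first basis vector.
  So the interval $(0,1)$ lies in $\overline{\ocnr(A)}$ but misses $T_0 \cup T_1$.
\end{example}

\end{document}
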